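# Planar Supersymmetry of Orbifold Lattices and the Regularization of Noncommutative SYM in Three and Four Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the orbifold regulator for Euclidean noncommutative supersymmetric Yang-Mills (SYM) theories in $d=2,3,4$. The lattice action keeps at most a quarter of the supercharges. We show that its planar graphs keep all of them at finite lattice spacing, because the choice of preserved supercharge enters only through a phase of the same kind as the noncommutativity. It follows that $\mathcal N=4$ SYM on the hypercubic lattice needs no fine tuning at leading order in $1/N$, to all orders in the 't Hooft coupling $\lambda$. At finite $N$, single-trace counterterms are of relative order $\lambda^2/N^2$, where $N$ is the rank of the Morita dual. In $d=3$ the lattice symmetries allow no counterterm, for any rank and any rational noncommutativity.

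## 1 Introduction

Noncommutative gauge theories with extended supersymmetry describe D-branes in a background $B$-field [2]. A regulator for them must respect star gauge invariance, and it must return the supersymmetric theory when it is removed. The lattices of [3] meet the first requirement. The orbifold lattices of [4, 5] address the second by keeping part of the supersymmetry exact. The two ideas were combined for spatial lattices in [6] and for Euclidean lattices by Ünsal [1]. He regulated the two-dimensional theories with four, eight and sixteen supercharges, keeping a quarter of them, and proved their duality with twisted sectors of ordinary SYM. Three and four dimensions were left open.

A four-dimensional action with the right classical limit was later given in [7]. The difficulty is the quantum limit, since one exact supercharge allows marginal operators that violate the other fifteen [9]. On the $A_4^*$ lattice the one-loop logarithms need no tuning [10], but the all-order analysis leaves one marginal coupling to be tuned [11, 12]. The recent twisted reduction of [8] inherits this tuning at large $N$. In three dimensions, [13] identified a counterterm whose two-loop coefficient remained to be computed (see also [14]). Other proposals avoid tuning by using mass deformations and fuzzy spheres in place of a four-dimensional lattice [15].

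We obtain three results.

1. In $d=2,3,4$, every supercharge of the target theory is exact on a lattice that has the same planar graphs as the given one (Theorem 1).
2. In $d=4$, the hypercubic lattice converges to $\mathcal N=4$ SYM at leading order in $1/N$, to all orders in $\lambda$, with no term added to the action (Theorem 2).
3. In $d=3$, no counterterm is allowed, for any rank and rational noncommutativity (Theorem 3).

The main tool is the insensitivity of planar graphs to noncommutative phases [16]. Its use for phases built from R-charges is familiar from orbifold, dipole and $\beta$-deformed theories [17]. The idea that a discrete symmetry together with one supercharge restores the others is due to [11]. There the discrete symmetry is broken on the lattice and has to be recovered. Here we find one that is exact for planar graphs.

All statements about continuum limits are perturbative. They use three standard results of renormalization theory, stated in section 4.

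Section 2 sets up the lattices and their Morita duals. Section 3 treats planar graphs, and section 4 lists the operators that the lattice symmetries allow. Sections 5 and 6 treat four and three dimensions. Section 7 discusses what remains open.

## 2 Noncommutative lattices from orbifolds

This section collects known constructions [1, 3, 5, 7] in a form suited to perturbation theory.

*Parent theory.* The reduction of $\mathcal N=1$ SYM from $D=4,6,10$ dimensions to a point is

$$
S=\frac1{g^2}\,\mathrm{Tr}\Big(-\tfrac14[X_M,X_N][X_M,X_N]+\tfrac12\,\psi\gamma^M[X_M,\psi]\Big).\tag{2.1}
$$

It is invariant under $Q X_M=\epsilon\gamma_M\psi$, $Q\psi\propto[X_M,X_N]\gamma^{MN}\epsilon$. The proof uses only associativity and cyclicity of the trace.

Let $2\le d\le\min(D/2,4)$, and define

$$
z_\mu=X_{d+\mu}+iX_\mu\quad(\mu\le d),\qquad z_m=X_{2m-1}+iX_{2m}\quad(d<m\le D/2).
$$

Let $J_m$ generate the phase rotation of $z_m$. Let $j$ be $J_5$ for $D=10$, and the Cartan generator of the R-symmetry for $D=4,6$. Fermions and supercharges have $J_\mu,j=\pm\frac12$, and bosons have integer charges. For each $\sigma\in\{\pm1\}^d$ the orbifold charges

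$$
r_\mu=J_\mu-\sigma_\mu\, j\tag{2.2}
$$

are integers. The usual choice is $\sigma=(1,\dots,1)$.

*Lattice basis.* Take $L^d$ sites with spacing $a$, and an antisymmetric matrix $\theta$ with $L\theta$ integral. For $p\in\frac{2\pi}{La}\mathbb Z^d$ and $r\in\mathbb Z^d$ define

$$
E(p,r)E(p',r')=e^{i\omega}E(p+p',r+r'),\qquad
\omega=\frac a2(r\cdot p'-r'\cdot p)+\frac12\,p\cdot\Theta p',\tag{2.3}
$$

where $\Theta=(La)^2\theta/2\pi$. The elements $E(2\pi e_\mu/a,0)$ are central, and we set them to one. A field of charge $r$ is

$$
\Phi=\sum_pE(p,r)\otimes\Phi(p),
$$

with $k\times k$ matrices $\Phi(p)$ and $p$ in the Brillouin zone. It lives at the midpoint of a link of length $ar$. The trace $\mathrm{Tr}$ is $(La)^d\,\mathrm{tr}_k$ of the coefficient of the identity.

Substituting these fields in (2.1) gives the lattice action. For $d=2$ it is the star-product action that [1] obtains from an orbifold with discrete torsion. A supercharge is an exact symmetry when its charge $r$ vanishes.

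*Feynman rules.* We expand about the hypercubic vacuum

$$
\langle z_\mu\rangle=E(0,e_\mu)/a,\qquad \langle z_m\rangle=0\quad(m>d).\tag{2.4}
$$

The fluctuation of $z_\mu$ is $\phi_\mu+iA_\mu$. From (2.3),

$$
[\langle z_\mu\rangle,E(p,r)]=i\hat p_\mu E(p,r+e_\mu),\qquad \hat p_\mu=\frac2a\sin\frac{ap_\mu}2 .
$$

We fix the gauge with the function

$$
\nabla_\mu A_\mu=\frac i2\sum_\mu\big([\langle\bar z_\mu\rangle,z_\mu]+[\langle z_\mu\rangle,\bar z_\mu]\big).\tag{2.5}
$$

The propagators are then the continuum ones with $p$ replaced by $\hat p$, so there are no doublers. The vertices are cubic and quartic, and tend to the continuum vertices. In the continuum, $[X_\mu,\cdot\,]$ stands for $-iD_\mu$, and we write $X_i$ with $i>d$ for the scalars.

*Morita dual.* The vectors $n\in\mathbb Z^d$ with $\theta n\in\mathbb Z^d$ form a sublattice of index $\rho^2$. The irreducible twist eaters $W_nW_{n'}=e^{i\pi n\cdot\theta n'}W_{n+n'}$ have dimension $\rho$, and we normalize $W_{Le_\mu}=1$. Map $E(p,0)$ to $e^{ip\cdot x}W_n$, where $p=2\pi n/La$. The image obeys the twisted boundary conditions

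$$
f(x-La\,\theta n')=W_{n'}f(x)W_{n'}^{-1}
$$

on a torus of $L^d/\rho^2$ sites. Both spaces have dimension $L^d$, so the map is an isomorphism. It commutes with lattice shifts, and therefore carries the action and the exact supercharges along. Comparing traces, the dual is the ordinary lattice theory with

$$
N=\rho k,\qquad g_{\rm dual}^2=g^2/\rho,\qquad \lambda=g^2_{\rm dual}N=g^2k.\tag{2.6}
$$

Local counterterms do not depend on boundary conditions. At fixed rational $\theta$ they are thus those of the commutative $U(N)$ lattice.

## 3 Planar graphs and the broken supercharges

We call a ribbon graph *planar* if it has genus zero and all its external legs lie on one boundary. Give each line the label $\kappa=(p,j)$, and set

$$
\omega_{\sigma,\theta}(\kappa,\kappa')=-\frac a2\,\sigma\cdot(j\,p'-j'p)+\frac12\,p\cdot\Theta p'.
$$

**Theorem 1.**

*(a) The integrand of a planar graph, with external legs in the order $1,\dots,n$, is*

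$$
\exp\Big(i\sum_{\alpha<\beta}\omega_{\sigma,\theta}(\kappa_\alpha,\kappa_\beta)\Big)\tag{3.1}
$$

*times a factor independent of $\sigma$ and $\theta$.*

*(b) Every supercharge in the weight basis is exact for some $\sigma$. Its Ward identities therefore constrain the planar functions of every $\sigma$ and $\theta$, at finite $a$.*

*(c) For $D=10$ and $d=4$, the planar functions stripped of (3.1) are invariant under a finite group $G$ that acts transitively on the sixteen weights. It is generated by the permutations of $z_1,\dots,z_4$ and by the reflections*

$$
\mathcal R_\mu:\qquad p_\mu\to-p_\mu,\qquad z_\mu\leftrightarrow\bar z_\mu,\qquad z_5\leftrightarrow\bar z_5 .\tag{3.2}
$$

*Proof.* Each vertex is the trace of a word in fluctuations and expectation values. By (2.2) and (2.3), its phase is the product of two factors. The first is built from $\frac a2(J\cdot p'-J'\cdot p)$ and does not involve $\sigma$ or $\theta$. The second has the form (3.1).

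The expectation values (2.4) have $p=0$ and $j=0$. They drop out of the second factor, and $\kappa$ is conserved along the lines of every graph. For a two-point vertex the second factor is one, so the propagators do not depend on $\sigma$ or $\theta$. The gauge-fixing and ghost terms contain only fields with $j=0$, and obey the same rules.

Now apply Filk's argument [16] to the second factors. Contracting a line between two vertices merges their factors into that of the merged vertex, by conservation of $\kappa$. After a spanning tree is contracted, one vertex remains. By planarity, one of its loops has adjacent ends. These carry $\kappa$ and $-\kappa$ and cancel from the sum. Removing the loops in turn leaves (3.1), which proves (a).

For (b), let a supercharge have charges $J_\mu=w_\mu$ and $j=w_j$. With $\sigma_\mu=4w_\mu w_j$, its orbifold charge is $w_\mu-4w_\mu w_j^2=0$.

For (c), note that $\mathcal R_\mu$ reverses $X_\mu$ and $X_{10}$. It is an element of $SO(10)$, so its lift to spinors preserves (2.1). It reverses $J_\mu$, $j$ and $p_\mu$. The first phase factor depends only on the products $J_\nu p_\nu$ with $\nu\le4$, so it is invariant. The vacuum (2.4) and the gauge condition (2.5) are also invariant, and the same holds for permutations. Finally, the $\mathcal R_\mu$ generate all changes of an even number of signs in $(J_1,\dots,J_5)$. These act transitively on the sixteen spinor weights. ∎

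The reflections are not symmetries of the lattice action, since they map the lattice $\sigma$ to a different one. Thus Theorem 1 is consistent with the objection in [7] to the claim [18] that all supercharges can be exact at finite $N$.

## 4 Operators allowed by the lattice symmetries

We now take $\theta=0$, gauge group $U(N)$ and $\sigma=(1,\dots,1)$. The exact supercharge acts as $Qz_m=\psi_m$ and $Q\bar z_m=0$, where the $\psi_m$ are independent components of $\psi$ [5].

*Slavnov-Taylor identity.* Couple sources $K$ to the variations $(s+\varepsilon Q)\Phi$ of $X$, $\psi$ and the ghost $c$. Here $s$ is the BRST operator, and we work to first order in the parameter $\varepsilon$. The lattice action and the flat measure are invariant, and $s$ anticommutes with $Q$. Hence the one-particle irreducible (1PI) functional obeys, exactly,

$$
(\Gamma,\Gamma)=O(\varepsilon^2),\tag{4.1}
$$

where $(\cdot,\cdot)$ is the antibracket. As usual, the gauge-fixing term is removed from $\Gamma$, and the antighost enters through a shift of the source for $A_\mu$.

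Let $\Sigma=\Sigma_0+\varepsilon\Sigma_1$ be the classical continuum functional, and let $B=(\Sigma_0,\cdot)$. The dimensions of $X,\psi,c$ are $1,\frac32,0$. Those of their sources are $3,\frac52,4$, and that of $\varepsilon$ is $-\frac12$.

*Standard results.* We use the following.

(i) **Power counting** [19]. Consider a lattice theory without doublers, whose vertices are smooth and have continuum limits. Suppose its subgraphs have been renormalized to agree with a massless continuum theory. Then at $\ell$ loops its 1PI functions at nonexceptional momenta differ from the continuum ones by a local functional $\Delta$, up to $O(a\ln^ma)$. The dimension of $\Delta$ is at most $4-(4-d)\ell$. In $d=4$, a term of dimension $\delta$ has coefficient $a^{\delta-4}$ times a polynomial in $\ln a$. This holds graph by graph, and so at each genus.

(ii) **BRST cohomology** [20]. A local functional of ghost number zero annihilated by $B$ equals $\mathcal I+B\Xi$, where $\mathcal I$ is built from gauge invariant operators. The only further solutions are Chern-Simons terms and couplings of $\mathrm{tr}A_\mu$ to conserved currents.

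(iii) **The target** [21]. Continuum $\mathcal N=4$ SYM can be renormalized to all orders so that (4.1) holds together with Lorentz and R-symmetry. Its $U(1)$ multiplet is free and decoupled. Its discrete symmetries can be kept by averaging the counterterms.

At the first order where the lattice and the target differ, write $\Delta=\Delta_0+\varepsilon\Delta_1$. Then (4.1) gives

$$
B\Delta_0=0,\qquad B\Delta_1+(\Sigma_1,\Delta_0)=0.\tag{4.2}
$$

By dimensions, the functional $\Xi$ in (ii) is linear in the sources and at most linear in the fields. Its field-independent part, a multiple of $\mathrm{Tr}K_X$, has vanishing bracket with $\Sigma$. So $(\Sigma,\Xi)$ is a linear renormalization of fields and sources. Once it is removed, the source-free part of (4.2) reads

$$
Q\,\mathcal I+\mathrm{Tr}\sum_\Phi\frac{\delta S}{\delta\Phi}\,\delta'\Phi=0,\qquad \Delta_1=\mathrm{Tr}\sum_\Phi K_\Phi\,\delta'\Phi ,\tag{4.3}
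$$

with a suitable sign convention for $\delta'$. Here $\delta'X$ is linear in $\psi$, and $\delta'\psi$ has dimension at most two.

*Inversion.* The parent action is invariant under $X\to X^T$, $\psi\to i\psi^T$. The map $E(p,r)\to E(-p,r)$ reverses the order of products in (2.3). Together they give an exact symmetry of the lattice at every $N$:

$$
\iota:\qquad X(x)\to X(-x)^T,\qquad\psi(x)\to i\psi(-x)^T,\qquad c(x)\to-c(-x)^T .\tag{4.4}
$$

Related discrete symmetries are discussed in [22]. Under $\iota$, each derivative, each commutator and each pair of fermions contributes a minus sign.

In particular $\delta'\psi$ has the same parity as $Q\psi$, so each of its terms has exactly one derivative or one commutator. This has three consequences:

- $\delta'\psi$ vanishes on constant diagonal backgrounds.
- $\varepsilon\Delta_1$ has only terms of dimension four.
- The multi-trace terms of $\Delta_1$ are bilinear in $U(1)$ components.

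**Lemma 1.** *Let $\mathcal I$ be a bosonic gauge invariant functional of dimension at most four. Suppose it is even under $\iota$ and neutral under the $J_m$ with $m>d$. Then*

$$
\mathcal I=\int V(X_i)+\mathrm{Tr}\Big(-\tfrac14R^{MNPQ}[X_M,X_N][X_P,X_Q]+\tfrac12\psi Y^M[X_M,\psi]\Big)+\mathcal I_{U(1)} .\tag{4.5}
$$

*Here $V$ is a polynomial in symmetrized traces of scalars, $R$ has the symmetries of a Riemann tensor, and the $Y^M$ are symmetric matrices. The last term has dimension four and is bilinear in $U(1)$ components. If (4.3) holds, then $V$ is constant.*

*Proof.* Write every trace as a sum of symmetrized traces of nested commutators in the letters $X_M$ and $\psi$. A letter $X_\mu$ occurs only inside a commutator. Evenness under $\iota$ leaves three cases.

- With no fermions and no commutators, we get $V$.
- With no fermions and two commutators, three letters give a total derivative. Four letters give the $R$ term if they lie in one trace, and a $U(1)$ bilinear if they lie in two. The totally antisymmetric part of $R$ drops out by the Jacobi identity.
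- With two fermions, there is exactly one commutator. One trace gives the $Y$ term, and two traces give a $U(1)$ bilinear.

Now evaluate (4.3) to first order in $\psi$, with the scalars constant and diagonal and $A_\mu=0$. On this background $Q\psi$, $\delta'\psi$ and $\delta S/\delta X$ vanish, and the last two terms of (4.5) are stationary. Only $QV=0$ remains.

The $\psi_m$ are independent, so on diagonal matrices $V$ depends only on the $\bar z_m$ with $m>d$. Neutrality makes it constant there. The coefficients of $\Delta$ are Laurent polynomials in $N$, so we may take $N$ large. Symmetrized traces of degree at most four are then determined by their values on diagonal matrices. ∎

The further solutions in (ii) add nothing new. Chern-Simons terms are odd under $\iota$. By the counting above, an even conserved current of dimension at most three is either constant or linear in $U(1)$ components. The second case gives a $U(1)$ bilinear. The first gives $\int\mathrm{tr}A_\mu$, which is excluded because the exact symmetry generated by $J_\mu$ moves the vacuum by a constant shift of $\mathrm{tr}A_\mu$.

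## 5 Continuum limit for $\mathcal N=4$ in $d=4$

Take $D=10$, $d=4$ and an infinite lattice.

**Theorem 2.** *To every order in $\lambda$, all genus-zero 1PI functions of the lattice theory converge, at nonexceptional momenta, to those of $\mathcal N=4$ SYM. This requires only a renormalization of the coupling and the gauge parameter, and a linear renormalization of fields and sources. The one exception is the two-point functions of the decoupled $U(1)$ components, which may differ by local terms.*

### 5.1 The marginal operators

The tensors $R$ and $Y$ in (4.5) contain the couplings that could require tuning. The group $G$ removes them.

**Lemma 2.** *Suppose $\mathcal I$ consists of the $R$ and $Y$ terms of (4.5), obeys (4.3), and is invariant under $G$ and $j$. Then $\mathcal I$ is a multiple of $S$ plus the variation of $S$ under a linear redefinition of the scalars and fermions. The redefinition commutes with $G$ and $j$.*

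*Proof.* Apply $G$ to (4.3). By Theorem 1(c), an identity of the same form holds for all sixteen supercharges.

Expand these identities to second order about $X_i=\mathrm{diag}(v_i,0,\dots,0)$. Keep the modes in the $(1,2)$ and $(2,1)$ entries, with momenta $p$ and $-p$. A commutator with the background multiplies the $(1,2)$ mode by the ten-vector $P=(p,v)$. The identities are polynomial in $P$, so they hold for complex $P$.

For null $P\ne0$, the solutions of the linearized equations, modulo gauge transformations, form the space

$$
\mathcal V(P)=\big(P^\perp/\mathbb CP\big)\oplus\ker\gamma(P),
$$

of dimension $8+8$. The functional $\mathcal I$ defines a pairing of $\mathcal V(P)$ with $\mathcal V(-P)$. Up to constants, its bosonic and fermionic blocks are

$$
R(P,e,P,e')\qquad\text{and}\qquad u'\,Y(P)\,u .\tag{5.1}
$$

Since $\delta'\psi$ vanishes on the background, the second term of (4.3) vanishes on these modes. The pairing is therefore invariant under all supercharges.

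The supercharges act on $\mathcal V(P)$ as a Clifford algebra with eight generators, and $\mathcal V(P)$ is its irreducible module. By Schur's lemma, an invariant pairing is unique up to scale, and is either zero or nondegenerate. The little group $Spin(8)$ has no nontrivial characters, so it preserves the pairing. Hence

$$
R(P,e,P,e')=m(P)\,e\cdot e'\qquad(e,e'\perp P),\tag{5.2}
$$

and the fermionic block vanishes wherever $m(P)$ does.

*Bosonic term.* Take $e=e'$ null in (5.2). Then $R$ vanishes on every totally null plane. The Ricci parts of $R$ vanish on such planes automatically. The tensors $(P\wedge e)\otimes(P\wedge e)$ span the irreducible Weyl representation, so the Weyl part of $R$ is zero.

Thus $R$ comes from varying $S$ under $X_M\to X_M+H_{MN}X_N$, for a unique symmetric matrix $H$. We may take $R$ and $Y$ invariant under $G$ and $j$ by averaging, and then $H$ is invariant too. The products $\mathcal R_\mu\mathcal R_\nu$ and the permutations force

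$$
H_{\mu i}=0,\qquad H_{\mu\nu}=h\,\delta_{\mu\nu}.
$$

Scaling all $X_M$ by $1+h$ and $\psi$ by $1+\frac32h$ multiplies $S$ by $1+4h$. So this variation is a multiple of $S$ plus a redefinition of the scalars and fermions. It obeys (4.3) by itself, with the conjugated supersymmetry transformations.

Subtract it from $\mathcal I$. Then $R=0$, so $m=0$, and

$$
u'Y(P)u=0\qquad\text{for all null }P\text{ and all }u,u'\in\ker\gamma(P).\tag{5.3}
$$

*Fermionic term.* The tensor $Y$ lies in

$$
\mathbf{10}\otimes(\mathbf{10}\oplus\mathbf{126})=\mathbf 1\oplus\mathbf{45}\oplus\mathbf{210}\oplus\mathbf{54}\oplus\mathbf{1050}.
$$

The solutions of (5.3) form a subrepresentation, so we test each summand.

- The $\mathbf{54}$ is $Y^M=t^{MN}\gamma_N$, with $t$ symmetric and traceless. It gives $P\cdot tP$ times a nondegenerate form on $\ker\gamma(P)$, and so it fails.
- For the $\mathbf{1050}$, take $P$ and $u=u'$ to be highest weight vectors. Then $\gamma(P)u=0$, and $P\otimes u\otimes u$ is the highest weight vector of this summand. It fails as well.
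- The remaining $\mathbf 1\oplus\mathbf{45}\oplus\mathbf{210}$ consists of the tensors $Y^M=C^T\gamma^M+\gamma^MC$, with $C$ a unique $16\times16$ matrix.

The last case is the variation of $S$ under $\psi\to\psi+C\psi$. By uniqueness, $C$ commutes with $G$ and $j$. ∎

### 5.2 Proof of Theorem 2

We use induction on the loop order. The antibracket of genus-zero terms is again of genus zero, counting $\mathrm{tr}\,1=N$ as a trace. So (4.1) holds for the genus-zero functional by itself. Suppose that through $\ell-1$ loops

$$
\Gamma=\Gamma_{\rm target}+U+O(a\ln^ma).\tag{5.4}
$$

Here $U$ is local, of dimension four, and bilinear in the $U(1)$ components of fields and sources. Its coefficients are polynomials in $\ln a$. This is true at tree level with $U=0$.

*Locality.* The terms in $U$ are left unsubtracted, but they never occur as subdivergences. A $U(1)$ two-point subgraph has each of its legs on a separate boundary. If one leg were internal to a genus-zero graph, cutting it would disconnect the graph, which is 1PI. So (i) applies, and the difference at $\ell$ loops is a local functional $\Delta$.

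*The identity for $\Delta$.* The loop corrections in $\Gamma_{\rm target}$ do not involve the $U(1)$ components. Hence $U$ enters (4.1) at order $\ell$ only through $(U,U)$, which is a $U(1)$ bilinear of dimension four. The operator $(\Sigma,\cdot)$ preserves dimension and the number of traces. It maps $U(1)$ bilinears to themselves, and never lowers the number of legs. We may therefore move the $U(1)$ bilinears of dimension four from $\Delta$ to $U$, and the rest obeys (4.2).

We examine the rest in order of increasing dimension. In this way an $O(a)$ correction to the classical action, or to the phase (3.1), never multiplies a power divergence that has not already been shown to vanish.

*Relevant and multi-trace terms.* By section 4, the only candidate of dimension below four is a potential $V$. The same is true of multi-trace terms with three or more legs. Lemma 1 removes both. Only single-trace terms of dimension four are left.

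*Marginal terms.* At genus zero, single-trace functions are planar. The phase (3.1) tends to one, so Theorem 1(c) shows that $\Delta_0$ is invariant under $G$. It is also invariant under $j$ and $\iota$. Average $\Delta_0=\mathcal I+B\Xi$ over these symmetries. Lemmas 1 and 2 then show that $\Delta_0$ is absorbed by a change of the coupling and a linear renormalization of fields and sources.

This renormalization can be carried out on the lattice. When it mixes two fields with different midpoints, insert a factor $\cos(ap_\mu/2)$ for each direction in which the midpoints differ by half a spacing. The resulting map is periodic and commutes with $G$, $j$ and $\iota$. Acting on the sources by its inverse transpose preserves (4.1). It is only a change of variables, so Theorem 1 continues to apply. Writing the gauge-fixing term with the rescaled $A_\mu$ renormalizes the gauge parameter.

*The supercharge.* It remains to treat $\Delta_1$, which now obeys $B\Delta_1=0$. That is, $\delta'$ is a symmetry of $S$. Write $\delta'X_M=b_M\psi$ and expand about the background of Lemma 2. For null $P$ and $u\in\ker\gamma(P)$, invariance of the quadratic action gives $(P\cdot e)(P^Mb_Mu)=0$ for all $e$.

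Now $b$ lies in $\mathbf{10}\otimes\mathbf{16}=\overline{\mathbf{16}}\oplus\mathbf{144}$. Taking $P$ and $u$ of highest weight excludes the $\mathbf{144}$. So $b_M=\epsilon'\gamma_M$ for some spinor $\epsilon'$.

Subtract the supersymmetry with parameter $\epsilon'$. What remains acts only on $\psi$, and obeys $\gamma^M[X_M,\delta'\psi]=0$ identically. Its part with the fewest fields is annihilated by $\gamma\cdot p$, where $p$ is the generic total momentum. So it vanishes.

The lattice $\sigma=(1,1,1,1)$ is exactly invariant under $j$ and under permutations. The spinors with the same $j$ as $Q$ form $\Lambda^0\oplus\Lambda^2\oplus\Lambda^4$ of the permutation representation $\mathbb C^4$, with $Q$ in $\Lambda^0$. Neither $\Lambda^2$ nor $\Lambda^4$ contains an invariant of $S_4$. Hence $\epsilon'$ is proportional to the original spinor, and $\Delta_1$ is absorbed by rescaling $\varepsilon$.

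This proves (5.4) at order $\ell$. ∎

### 5.3 Finite rank and finite noncommutativity

At finite $N$, result (i) gives local counterterms that make all functions converge. By Theorem 2, none is needed at genus zero, apart from the $U(1)$ kinetic terms. Every other counterterm is suppressed by $1/N^2$ relative to the leading order for its number of traces. A graph with one boundary and a handle has at least two loops. Hence a single-trace counterterm has relative size

$$
O\!\left(\frac{\lambda^2}{N^2}\right)=O\!\left(\frac{\lambda^2}{\rho^2k^2}\right),\tag{5.5}
$$

with coefficients that may contain logarithms of $a$. At one loop no single-trace tuning is needed for any $N$, including the finite parts.

The second form of (5.5) follows from (2.6). It shows that a large denominator in $\theta$ suppresses the counterterms even for noncommutative $U(1)$.

When $\rho^2=L^4$, the dual lattice has one site and is the deformed matrix model of [7]. Its limit $L\to\infty$ at fixed $a$, with suitable twists, retains the planar graphs [16]. By Theorem 2, that limit then leads to planar $\mathcal N=4$ SYM without tuning.

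## 6 Noncommutative $\mathcal N=4$ and $\mathcal N=8$ in $d=3$

In three dimensions no expansion in $1/N$ is needed.

**Theorem 3.** *For $d=3$ and $D=6$ or $10$, the exact symmetries of the lattice allow no field-dependent counterterm at any loop order. This holds for every $k$ and every rational $\theta$.*

*Proof.* By (2.6) it suffices to treat the commutative $U(N)$ lattice. By (i), $\Delta$ has dimension at most $4-\ell\le3$. Section 4 showed that $\varepsilon\Delta_1$ has no such terms, and that $(\Sigma,\Xi)$ has none either. Chern-Simons terms and $\int\mathrm{tr}A_\mu$ were excluded there as well. In (4.5) only $V$ has dimension below four, and Lemma 1 makes it constant. ∎

The counterterm considered in [13] is the trace of the auxiliary field. That field transforms like $\sum_m[\bar z_m,z_m]$, so its trace is odd under $\iota$. Its coefficient therefore vanishes at two loops and at every other order.

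## 7 Discussion and outlook

The regulator of [1] extends to three and four dimensions with more symmetry than its action displays. The noncommutativity and the choice of preserved supercharge enter the Feynman rules through the same bilinear phase, and planar graphs feel that phase only on their external legs. In four dimensions this removes all tuning at leading order in $1/N$. In three dimensions, inversion and one supercharge suffice at every rank.

Three questions are not settled here.

First, we have not shown that the terms (5.5) vanish. At fixed $N$ in four dimensions, some tuning may remain. Their suppression by $\rho^{-2}$ suggests that the theory at irrational $\theta$ and finite volume needs none. A proof would require bounds on nonplanar graphs that are uniform as $\rho$ and $L$ grow together.

Second, Theorem 1 uses the conservation of $j$. On the $A_4^*$ lattice, $z_5$ has an expectation value and $j$ is broken, so the proof does not cover that vacuum. For large-$N$ work, this favors the hypercubic lattice despite its smaller point group.

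Third, our continuum limits are limits of perturbation theory about (2.4). They do not address the stabilization of flat directions or the phase of the Pfaffian.
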